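\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title{Double chains and set pair systems with small cross intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_t(a,b)$ be the largest number of pairs $(A_i,B_i)$ of disjoint sets with $|A_i|\le a$, $|B_i|\le b$ and $1\le |A_i\cap B_j|\le t$ for $i\ne j$. We prove that $m_t(n,n)\le(4-ct^{-4})^n$ for an absolute constant $c>0$. Hence the exponential rate $4^n$ in Bollob\'as's theorem is attained if and only if $t\to\infty$. An exponential improvement was recently obtained for $t=1$; ours holds for every $t$, and comes from averaging over pairs of correlated random sets. We also determine $m_1(a,b)$ exactly whenever $b\ge Ca^2$, extending a theorem of F\"uredi, Gy\'arf\'as and Kir\'aly from $a=2$ to every $a$.
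\end{abstract}

\section{Introduction}

We study how large a cross intersecting system of set pairs can be when all of its cross intersections are small.

\begin{definition}
A \emph{system} is a finite list $(A_i,B_i)$, $i\in I$, of pairs of finite sets such that $A_i\cap B_j=\emptyset$ exactly when $i=j$. Its \emph{ground set} is $V=\bigcup_i(A_i\cup B_i)$. It is a \emph{$t$-system} if $|A_i\cap B_j|\le t$ for all $i,j$.

For positive integers $a,b,t$, let $m_t(a,b)$ be the largest number of pairs in a $t$-system with $|A_i|\le a$ and $|B_i|\le b$ for all $i$.
\end{definition}

Without a bound on the intersections, the answer is classical.

\begin{theorem}[Bollob\'as \cite{Bol}]\label{bol}
Every system satisfies
\[
\sum_{i\in I}\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le 1 .
\]
\end{theorem}

So $m_t(a,b)\le\binom{a+b}{a}$. For $t\ge\min(a,b)$ equality is attained by the \emph{standard example}, which pairs the $a$-subsets of an $(a+b)$-set with their complements. We recall the proof by Lubell's chain method \cite{Lub}, since it is the argument we shall extend.

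\begin{definition}
A set $Z$ \emph{separates} the pair $(A,B)$ if $A\subseteq Z$ and $B\cap Z=\emptyset$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{bol}]
Take a uniformly random maximal chain $L_0\subset L_1\subset\dots\subset L_{|V|}$ of subsets of $V$. The $i$th term of the sum is the probability that some member of the chain separates $(A_i,B_i)$. If $L_r$ separates $(A_i,B_i)$ and $L_s$ separates $(A_j,B_j)$, where $r\le s$, then $A_i\cap B_j=\emptyset$, so $i=j$. The events are therefore disjoint.
\end{proof}

F\"uredi, Gy\'arf\'as and Kir\'aly \cite{FGK} posed the general problem of finding the largest system with prescribed intersection sizes. They determined $m_1(2,b)$ and showed that $m_1(n,n)\ge5^{n/2}$ for even $n$. For $a,b\ge2$, Holzman \cite{Hol} proved $m_1(a,b)\le\frac{29}{30}\binom{a+b}{a}$, and Kostochka, McCourt and Nahvi \cite{KMN} lowered the factor to $\frac56$. Recently King, Magnan and Palmer \cite{KMP} proved that $m_1(n,n)/\binom{2n}{n}$ decays exponentially, confirming a conjecture from \cite{FGK}.

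All these bounds concern $t=1$. To our knowledge, no bound on $m_t(n,n)$ with a base below $4$ was known for any $t\ge2$. Section~\ref{upper} gives one for every $t$. Exact values of $m_1(a,b)$ with $a,b\ge3$ have also been missing (see \cite{Hol}), apart from Spiro's computation $m_1(3,3)=10$ reported in \cite{FGK}. Section~\ref{exact} finds them for every $a$ and all $b\ge Ca^2$.

\section{Double chains for set pairs}

A single chain detects only whether $A_i\cap B_j$ is empty. For forbidden subposet problems, Burcsi and Nagy \cite{BN} improved Lubell's count by adding a second line $M_k=L_{k-1}\cup(L_{k+1}\setminus L_k)$ to the chain. Each set is met as often on the second line as on the first, while the forbidden configuration constrains the two lines jointly. (Thicker versions appear in \cite{GMT}.) The random sets we use for set pairs have a similar form. Two different pairs can be separated by $L_k$ and $M_k$, and the probability of this depends on the sizes of their intersections. Since our ground sets can be arbitrarily large, each step of the chain will add a fixed proportion of the elements.

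\begin{definition}
Let $H$ be a finite set and $0<\gamma\le1/10$. Give the elements $v\in H$ independent uniform labels $\xi_v\in[0,1]$. The \emph{random double chain with step $\gamma$} has the primary line
\[
L_k=\{v:\xi_v\le(1+k\gamma)/2\}\qquad(-2\le k\le2)
\]
and the secondary line $M_k=L_{k-1}\cup(L_{k+1}\setminus L_k)$, $-1\le k\le1$.
\end{definition}

Different elements behave independently. We need the following probabilities for a single element.
\begin{center}
\begin{tabular}{c|cccc}
 & in both & in neither & first only & second only\\ \hline
$(L_2,L_{-2})$ & $(1-2\gamma)/2$ & $(1-2\gamma)/2$ & $2\gamma$ & $0$\\
$(L_0,M_0)$ & $(1-\gamma)/2$ & $(1-\gamma)/2$ & $\gamma/2$ & $\gamma/2$
\end{tabular}
\end{center}

The next lemma says that pairs with small intersections which nearly fill the cube $2^H$ must often fail to cross intersect.

\begin{lemma}\label{dc}
Let $\ell\ge2$. Let $(S_i,T_i)$ be finitely many pairs of disjoint subsets of $H$, with $s_i=|S_i|+|T_i|\le\ell$ and $|S_i\cap T_j|\le t$ for all $i,j$. Given numbers $\nu_i\ge0$, put
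\[
f(Z)=\sum_{i:\ Z\text{ separates }(S_i,T_i)}\nu_i2^{s_i}.
\]
Suppose that $f(Z)\le1$ for all $Z\subseteq H$, that $\sum_i\nu_i\ge0.98$, and that $\sum_i\nu_i^22^{s_i}\le1/2$. Then
\[
\sum_{i\ne j,\ S_j\cap T_i=\emptyset}\nu_i\nu_j\ \ge\ e^{-100t\sqrt\ell}.
\]
\end{lemma}

\begin{proof}
Take the random double chain with step $\gamma=1/(10\sqrt\ell)$. We say that $Z$ separates $i$ if it separates $(S_i,T_i)$. Put
\[
\varphi_i=(1+2\gamma)^{|S_i|}(1-2\gamma)^{|T_i|},\qquad
\psi_i=(1-2\gamma)^{|S_i|}(1+2\gamma)^{|T_i|}.
\]
Then $\E f(L_2)=\sum_i\nu_i\varphi_i$ and $\E f(L_{-2})=\sum_i\nu_i\psi_i$. Also
\[
\varphi_i+\psi_i\ge2\sqrt{\varphi_i\psi_i}\ge2(1-4\gamma^2)^{\ell/2}\ge2(1-2\gamma^2\ell)=1.96,
\]
so $1.92\le\sum_i\nu_i(\varphi_i+\psi_i)\le2$.

First we count along the primary line. Define
\[
Q_{ij}=\nu_i\nu_j2^{s_i+s_j}\,\Prob(L_2\text{ separates }i\text{ and }L_{-2}\text{ separates }j).
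\]
Since $0\le f\le1$,
\[
\sum_{i,j}Q_{ij}=\E f(L_2)f(L_{-2})\ge\E f(L_2)+\E f(L_{-2})-1\ge0.92 .
\]
For the same reason $\sum_jQ_{ij}\le\nu_i\varphi_i$ and $\sum_iQ_{ij}\le\nu_j\psi_j$.

The diagonal terms $Q_{ii}=\nu_i^22^{s_i}(1-2\gamma)^{s_i}$ add up to at most $0.5$. Call $i$ \emph{bad} if $\varphi_i+\psi_i>4$. The terms $Q_{ij}$ with a bad index add up to at most
\[
\sum_{i\text{ bad}}\nu_i(\varphi_i+\psi_i)\le2\sum_i\nu_i(\varphi_i+\psi_i-1.96)\le2(2-1.96\cdot0.98)\le0.16 .
\]
Finally, $Q_{ij}=0$ unless $S_j\cap T_i=\emptyset$. Let $J$ be the set of all $(i,j)$ with $i\ne j$, $S_j\cap T_i=\emptyset$ and neither index bad. We have shown that $\sum_JQ_{ij}\ge0.26$.

For $(i,j)\in J$ write $g=|S_i\cap S_j|+|T_i\cap T_j|$ and $c=|S_i\cap T_j|\le t$. The first row of the table gives
\begin{equation}\label{Q}
Q_{ij}=\nu_i\nu_j\varphi_i\psi_j\Big(\frac{2}{1+2\gamma}\Big)^{g}\Big(\frac{8\gamma}{(1+2\gamma)^2}\Big)^{c}
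\le16\,\nu_i\nu_j\Big(\frac{2}{1+2\gamma}\Big)^{g}(8\gamma)^c .
\end{equation}

Now we use the secondary line to show that large values of $g$ contribute little. For $(i,j)\in J$ the second row of the table gives
\[
Q'_{ij}:=\nu_i\nu_j2^{s_i+s_j}\,\Prob(L_0\text{ separates }i\text{ and }M_0\text{ separates }j)
=\nu_i\nu_j(2-2\gamma)^g(2\gamma)^c ,
\]
and $\sum_JQ'_{ij}\le\E f(L_0)f(M_0)\le1$. As $(1+2\gamma)(1-\gamma)\ge e^{\gamma/2}$, we get
\[
Q_{ij}\le16\cdot4^te^{-\gamma g/2}\,Q'_{ij}.
\]
Hence the terms with $g\ge13t/\gamma=130t\sqrt\ell$ add up to at most $16\cdot4^te^{-6.5t}<0.1$. The other terms in $J$ add up to at least $0.16$, and by \eqref{Q} each is at most $16\cdot2^{130t\sqrt\ell}\nu_i\nu_j$. Therefore
\[
\sum_J\nu_i\nu_j\ge0.01\cdot2^{-130t\sqrt\ell}\ge e^{-100t\sqrt\ell}.\qedhere
\]
\end{proof}

The condition $f\le1$ will come from a minimal counterexample. Induction on the ground set is also the method of \cite{Bol} and \cite{Hol}.

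\begin{definition}
Let $0<\alpha,\beta<1$. The \emph{weight} of a system is $W=\sum_i\alpha^{|A_i|}\beta^{|B_i|}$. Consider the class of all $t$-systems, or the class of all $t$-systems with $|A_i|\le a$ for every $i$. A member of the class is \emph{critical} if $W>1$ and its ground set is as small as possible subject to this.
\end{definition}

A critical system has at least two pairs, so all its sets are nonempty.

\begin{notation}
For a critical system put $\mu_i=\alpha^{|A_i|}\beta^{|B_i|}/W$. We write $(A,B)$ for a random pair, equal to $(A_i,B_i)$ with probability $\mu_i$, and put
\[
p_v=\Prob(v\in A),\qquad q_v=\Prob(v\in B).
\]
\end{notation}

\begin{lemma}\label{crit}
In a critical system, any disjoint sets $Z,Y\subseteq V$ with $Z\cup Y\neq\emptyset$ satisfy
\[
\sum_{i:\ A_i\cap Y=\emptyset,\ B_i\cap Z=\emptyset}\mu_i\,\alpha^{-|A_i\cap Z|}\beta^{-|B_i\cap Y|}<1 .
\]
\end{lemma}

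\begin{proof}
Keep only the pairs in the sum, and delete $Z\cup Y$ from their sets. No intersection $A_i\cap B_j$ among these pairs changes. We obtain a member of the class with a smaller ground set, so its weight is at most $1$. The sum is this weight divided by $W$.
\end{proof}

\section{An upper estimate for arbitrary $t$}\label{upper}

\begin{theorem}\label{general}
Let $t\ge1$ and $\varepsilon=10^{-11}t^{-4}$. Every $t$-system satisfies
\[
\sum_{i\in I}\Big(\frac{1+\varepsilon}{2}\Big)^{|A_i|+|B_i|}\le1 .
\]
\end{theorem}

We shall apply Lemma \ref{dc} to the traces of a critical system on its most popular elements. The following lemma shows that these traces are short. Its proof uses the leave-one-out argument of learning theory \cite{HLW}; see \cite{AHHM} for its use with partial functions.

\begin{lemma}\label{short}
Consider a critical $t$-system with $\alpha=\beta=x\le0.51$. Let $H\subseteq V$ have $N\ge1$ elements, and put $s_i=|(A_i\cup B_i)\cap H|$. Then
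\[
\sum_i\mu_ie^{s_i/4}\le(7N)^{16t}.
\]
\end{lemma}

\begin{proof}
Put $k=16t-1$. The claim is clear if $N\le k$, so let $N>k$. For each $(k+1)$-set $K\subseteq H$ that lies in some $A_j\cup B_j$, fix one such index $j(K)$. For each $k$-set $U\subseteq H$ let
\[
Z_U=\{v\in H\setminus U:\ j(U\cup\{v\})\text{ is defined and }v\in A_{j(U\cup\{v\})}\}.
\]
An \emph{error} of $U$ on $i$ is an element of $(A_i\cap H)\setminus Z_U$ or of $B_i\cap Z_U$.

We claim that for every $i$ some $U$ makes at most $k+s_i/8$ errors on $i$. This is trivial if $s_i\le k$. Otherwise choose a random $(k+1)$-set $K\subseteq(A_i\cup B_i)\cap H$ and a random $v\in K$, and let $U=K\setminus\{v\}$. If $v$ is an error of $U$, then it lies in $A_i\cap B_{j(K)}$ or in $B_i\cap A_{j(K)}$. This has probability at most $2t/(k+1)=1/8$. So for some $U$ at most $s_i/8$ elements outside $U$ are errors, which proves the claim.

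Fix $U$, and form $Z\subseteq H$ from $Z_U$ by changing the membership of each element independently with probability $1/8$. If $U$ makes at most $k+s_i/8$ errors on $i$, then $Z$ separates $(A_i\cap H,B_i\cap H)$ with probability at least
\[
(7/8)^{s_i}\,7^{-k-s_i/8}\ge7^{-k}\,0.68^{s_i}\ge7^{-k}x^{s_i}e^{s_i/4}.
\]
Apply Lemma \ref{crit} to $Z$ and $Y=H\setminus Z$ and take expectations. The sum of $\mu_ie^{s_i/4}$ over these indices $i$ is at most $7^k$. There are at most $N^k$ choices of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose the theorem fails, and take a critical $t$-system with $\alpha=\beta=x=(1+\varepsilon)/2$. List the ground set as $v_1,v_2,\dots$ in nonincreasing order of $p_v+q_v$. Lemma \ref{short} for $\{v_1,\dots,v_j\}$ and Jensen's inequality give
\[
j\,(p_{v_j}+q_{v_j})\le64t\ln(7j)\le160t\,j^{1/4}.
\]
Put $N=\lceil\exp(5\cdot10^6t^3)\rceil$ and $\ell=4\cdot10^8t^4$. Let $H=\{v_1,\dots,v_N\}$, or $H=V$ if $|V|<N$. Then
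\begin{equation}\label{tail}
\sum_{v\notin H}p_vq_v\le\frac14\sum_{j>N}(160t)^2j^{-3/2}\le12800\,t^2N^{-1/2}<e^{-2\cdot10^6t^3}=e^{-100t\sqrt\ell}.
\end{equation}

Let $S_i=A_i\cap H$, $T_i=B_i\cap H$ and $s_i=|S_i|+|T_i|$. Keep only the indices with $s_i\le\ell$, and give them the numbers $\nu_i=\mu_i(1+\varepsilon)^{-s_i}$. We check the three conditions of Lemma \ref{dc}.

First, $\nu_i2^{s_i}=\mu_ix^{-s_i}$, so $f\le1$ by Lemma \ref{crit}.

Second, by Lemma \ref{short} the discarded indices have total probability at most $(7N)^{16t}e^{-\ell/4}<0.01$. Thus $\sum_i\nu_i\ge0.99(1-\varepsilon\ell)>0.98$.

Third, write $n_i=|A_i|+|B_i|$. From $\mu_i\le x^{n_i}$ and $x^2\le1/2$ we get
\[
\nu_i^22^{s_i}\le x^{2(n_i-s_i)}2^{-s_i}\le2^{-n_i}\le\frac12\binom{n_i}{|A_i|}^{-1}.
\]
So $\sum_i\nu_i^22^{s_i}\le1/2$ by Theorem \ref{bol}.

If $i\ne j$ and $S_j\cap T_i=\emptyset$, then $A_j\cap B_i$ contains an element outside $H$. Lemma \ref{dc} therefore gives
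\[
e^{-100t\sqrt\ell}\le\sum_{i,j}\mu_i\mu_j\,|(A_j\cap B_i)\setminus H|=\sum_{v\notin H}p_vq_v ,
\]
contradicting \eqref{tail}.
\end{proof}

For lower bounds we use the product construction of \cite{FGK}. Take a $t$-system, and extend each of its pairs by all the pairs of its own copy of a second $t$-system, placed on new elements. Two extended pairs intersect only in the first system if they come from different pairs, and only in the copy otherwise. Hence
\begin{equation}\label{prod}
m_t(a+a',b+b')\ge m_t(a,b)\,m_t(a',b').
\end{equation}
In particular, $\lambda_t=\lim_n m_t(n,n)^{1/n}$ exists.

\begin{corollary}\label{rates}
With $\varepsilon=10^{-11}t^{-4}$ we have $m_t(n,n)\le4^n(1+\varepsilon)^{-2n}$ and
\[
4\,(4t)^{-1/(2t)}\le\lambda_t\le4(1+\varepsilon)^{-2}.
\]
Consequently $m_{t(n)}(n,n)=4^{n-o(n)}$ if and only if $t(n)\to\infty$. Moreover, for all $a\le b$,
\[
m_t(a,b)\le(1+\varepsilon)^{-a}\,\frac{(a+b)^{a+b}}{a^ab^b}=O(\sqrt a)\,(1+\varepsilon)^{-a}\binom{a+b}{a}.
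\]
\end{corollary}

\begin{proof}
The upper bounds for $a=b=n$ follow directly from Theorem \ref{general}. The lower bound follows from \eqref{prod} and $m_t(t,t)=\binom{2t}{t}\ge4^t/\sqrt{4t}$. It tends to $4$ as $t\to\infty$, and $m_t$ is nondecreasing in $t$, which gives the equivalence.

For the last bound put $x=(1+\varepsilon)/2$ and $s=2a/(a+b)$. Keep each element independently with probability $s$. Discard the pairs whose set $A_i$ loses an element, and delete the lost elements from the remaining sets $B_i$. The result is a $t$-system. Taking expectations in Theorem \ref{general} gives
\[
\sum_i(sx)^{|A_i|}(1-s+sx)^{|B_i|}\le1 .
\]
Here $sx=(1+\varepsilon)a/(a+b)$ and $1-s+sx\ge b/(a+b)$. Stirling's formula gives the final form.
\end{proof}

\begin{remark}
For $t=1$ the exponential decay is due to King, Magnan and Palmer \cite{KMP}, and we claim no improvement of their constant. The corollary places $4-\lambda_t$ between constant multiples of $t^{-4}$ and $t^{-1}\log(2t)$. We do not determine its order, or the value of any $\lambda_t$.
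\end{remark}

\section{Exact results}\label{exact}

From now on $t=1$. We show that products of standard examples are optimal when $b$ is large. This section uses Lemma \ref{crit}, but not Lemma \ref{dc}.

\begin{notation}
Fix positive integers $a$ and $k$, and put
\[
\beta=\frac{k+1}{k+2},\qquad\alpha=\frac{\beta^{-k}}{k+1},\qquad\delta=(a+1)\alpha,\qquad\eta=10^{-4}.
\]
\end{notation}

Note that $\alpha<3/(k+2)$, and so $\beta^{-1}\ge e^{\alpha/3}$. Over the integers $s\ge0$, the expression $(s+1)\beta^s$ is largest at $s=k$ and $s=k+1$. Hence
\begin{equation}\label{tangent}
\alpha^{-1}\beta^{-s}\ge s+1\qquad(s=0,1,2,\dots).
\end{equation}

We assume throughout that $\delta$, and with it $\alpha$, is smaller than a suitable absolute constant. We aim to show that every $1$-system with all $|A_i|\le a$ has weight at most $1$. Suppose not, and fix a critical system in this class. We have $\mu_i\le\alpha$ for every $i$. Since each $B_j$ with $j\neq i$ meets $A_i$ exactly once,
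\begin{equation}\label{one}
\sum_{v\in A_i}q_v=1-\mu_i\ge1-\alpha .
\end{equation}

\begin{definition}
Two distinct elements are \emph{adjacent} if they lie in a common $A_i$. The set of elements adjacent to $v$ is denoted by $N(v)$.
\end{definition}

No $B_j$ contains two adjacent elements.

\begin{lemma}\label{local}
For distinct $u,v\in V$ the following hold.
\begin{enumerate}
\item[(a)] $p_v\le2\alpha q_v$.
\item[(b)] $\Prob(u,v\in A)\le\alpha^2$.
\item[(c)] $\Prob(v\in B,\ A\cap N(v)\ne\emptyset)\le\alpha$.
\item[(d)] If $u\notin N(v)$, then $\Prob(u\in A,\ v\in B,\ A\cap N(v)\ne\emptyset)\le\alpha^2$.
\item[(e)] $\sum_{i:\,v\in A_i}\mu_i\beta^{-|B_i\setminus N(v)|}<\alpha$, and hence $\sum_{i:\,v\in A_i}\mu_i(1+|B_i\setminus N(v)|)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an instance of Lemma \ref{crit}. For (a) take $Z=\{v\}$, $Y=\emptyset$, which gives $p_v/\alpha+1-p_v-q_v<1$. For (b) take $Z=\{u,v\}$, $Y=\emptyset$. For (c) take $Z=N(v)$, $Y=\{v\}$. For (d) take $Z=N(v)\cup\{u\}$, $Y=\{v\}$. For (e) take $Z=\{v\}$, $Y=V\setminus(N(v)\cup\{v\})$, and then use \eqref{tangent}.
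\end{proof}

\begin{notation}
Let $B_i^0$ consist of the elements of $B_i$ adjacent to no element of $A_i$. Put $q_v^0=\Prob(v\in B^0)$ and $S=\sum_vq^0_v=\E|B^0|$. Let
\[
H=\{v:q_v\ge1-\eta\},\qquad h=|H|,\qquad R=\{i:A_i\cap H=\emptyset\},\qquad\rho=\mu(R),
\]
where $\mu(J)=\sum_{i\in J}\mu_i$.
\end{notation}

By Lemma \ref{local}(c), $q_v^0\ge q_v-\alpha$. An element $u$ adjacent to a member of $H$ has $q_u\le\eta$. In particular no two members of $H$ are adjacent, and each $A_i$ contains at most one of them.

\begin{lemma}\label{size}
We have $\alpha S\le6$ and $\alpha h\le7$.
\end{lemma}

\begin{proof}
By \eqref{one}, $\sum_{v\in A_i}q_v^0\ge1-\delta$ for every $i$. For $v\in A_i$ we have $B_i^0\subseteq B_i\setminus N(v)$. Multiply the first inequality of Lemma \ref{local}(e) by $q_v^0$ and sum over $v$. With Jensen's inequality this gives
\[
\alpha S\ge(1-\delta)\,\E\beta^{-|B^0|}\ge(1-\delta)e^{\alpha S/3},
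\]
which forces $\alpha S\le6$. The second claim follows from $h(1-\eta-\alpha)\le S$.
\end{proof}

Given a threshold $\tau>0$, call $v$ \emph{heavy} if $q_v\ge\tau$, and \emph{light} otherwise. Let $R_1$ be the set of those $i\in R$ for which $A_i$ contains at least two heavy elements, and let $R_2=R\setminus R_1$. If $i\in R_2$, then $A_i$ has at most one heavy element $v$, and $q_v<1-\eta$. So by \eqref{one},
\begin{equation}\label{light}
\sum_{v\in A_i,\ v\text{ light}}q_v\ge\eta-\alpha\qquad(i\in R_2).
\end{equation}
We use this division twice, with different thresholds.

\begin{lemma}\label{rough}
We have $\rho\le(60+24/\eta)\,\alpha^{1/4}$. In particular $H\ne\emptyset$.
\end{lemma}

\begin{proof}
Take $\tau=\alpha^{1/4}$. For $i\in R_2$, by \eqref{light}, the values $q_v^0$ of the light elements of $A_i$ add up to at least $\eta-\delta\ge\eta/2$. Lemma \ref{local}(a) gives
\[
\frac\eta2\,\mu(R_2)\le\sum_{v\text{ light}}p_vq_v^0\le2\alpha\tau S\le12\tau .
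\]

Let $K$ be the set of heavy elements. Then $|K|\le2S/\tau\le12/(\alpha\tau)$. By Lemma \ref{local}(c), $\E|K\cap(B\setminus B^0)|\le\alpha|K|$. So the indices with $|K\cap(B_i\setminus B_i^0)|>\alpha^{-1/2}$ have total probability at most $\alpha^{3/2}|K|$. Let $R_1'$ be the rest of $R_1$.

Fix $v\in K$. Let $Z$ contain $v$, and contain each element of $K\cap N(v)$ independently with probability $\sqrt\alpha/2$. Suppose $i\in R_1'$ and $v\in A_i$. Then $K\cap N(v)$ contains an element of $A_i$ and at most $\alpha^{-1/2}$ elements of $B_i$. So with probability at least $\sqrt\alpha/4$ we have $|A_i\cap Z|\ge2$ and $B_i\cap Z=\emptyset$. By Lemma \ref{crit} with $Y=\emptyset$, these indices have total probability at most $4\alpha^{3/2}$. Summing over $v$ gives $\mu(R_1)\le5\alpha^{3/2}|K|\le60\alpha^{1/4}$.
\end{proof}

In a product of standard examples, every $A_i$ contains one element of the first factor, and $B_i$ contains all the others. We now measure how far our system is from having this form on $H$.

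\begin{notation}
For $i\notin R$ let $v$ be the element of $A_i\cap H$, and put
\[
D_i=H\setminus(A_i\cup B_i),\qquad d_i=|D_i|,\qquad g_i=|B_i\setminus(H\cup N(v))|.
\]
For $v\in H$ put $d(v)=\sum_{i:\,v\in A_i}\mu_id_i$ and $g(v)=\sum_{i:\,v\in A_i}\mu_ig_i$. Let $G=\sum_{v\in H}g(v)$.
\end{notation}

\begin{lemma}\label{defect}
We have $G<4h\rho$.
\end{lemma}

\begin{proof}
If $v\in A_i\cap H$, then $1+|B_i\setminus N(v)|=h-d_i+g_i$. So Lemma \ref{local}(e) says that
\begin{equation}\label{class}
1-hp_v>g(v)-d(v)\qquad(v\in H).
\end{equation}
The left sides add up to $h\rho$. Our task is to bound $\sum_vd(v)$. For distinct $v,w\in H$ put $M_{vw}=\Prob(v\in A,\ w\notin B)$. Then $\sum_vd(v)=\sum_{v\ne w}M_{vw}$. For each $w$ we have $\sum_vM_{vw}\le1-q_w\le\eta$, so $\sum_vd(v)\le\eta h$.

We first show that, for $v\in A_i\cap H$,
\begin{equation}\label{pay}
\Prob\big(A\cap D_i\ne\emptyset,\ A\cap N(v)=\emptyset\big)\le2\alpha\eta\,g_i .
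\end{equation}
Indeed, a set $A_j$ in this event meets $B_i$ in some element $u$. This $u$ is adjacent to a member of $D_i$, so $u\notin H$ and $p_u\le2\alpha q_u\le2\alpha\eta$. Also $u\notin N(v)$, so $u$ is one of the elements counted by $g_i$. A union bound gives \eqref{pay}.

Next we show that
\begin{equation}\label{mutual}
M_{vw}+M_{wv}\le1.2/h .
\end{equation}
Call $i\notin R$ \emph{irregular} if $d_i>h/10$. Let $i$ be irregular, with $v\in A_i\cap H$. Summing \eqref{class} over $H\setminus D_i$ gives $\sum_{u\in H\setminus D_i}p_u\le0.9+\eta$. Thus $\Prob(A\cap D_i\ne\emptyset)\ge0.1-\eta-\rho$. By Lemma \ref{local}(c), $\Prob(A\cap N(v)\ne\emptyset)\le\eta+\alpha$. Now \eqref{pay} and Lemma \ref{rough} give $2\alpha\eta g_i\ge0.09$, and so $g_i\ge64h$ by Lemma \ref{size}. By Lemma \ref{local}(e), the irregular indices with a given $v\in A_i\cap H$ have total probability at most $1/(64h)$.

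Apply Lemma \ref{crit} with $Z=\{v,w\}$ and $Y=H\setminus Z$. By \eqref{tangent}, the sum of $\mu_i(h-d_i)$ over the indices counted in $M_{vw}+M_{wv}$ is less than $1$. Hence $M_{vw}+M_{wv}\le10/(9h)+2/(64h)$, which proves \eqref{mutual}.

Call $w\in H$ \emph{small} if $p_w\le0.9/h$, and let $\sigma$ be the number of small elements. We divide the ordered pairs $(v,w)$ into three types, and bound the sum of $M_{vw}$ over each.

\emph{Type 1: $w$ is small.} These pairs contribute at most $\eta\sigma$.

\emph{Type 2: $w$ is not small and $M_{wv}\le0.7/h$.} Here $\Prob(w\in A,\ v\in B)\ge0.2/h$. By Lemma \ref{local}(d),
\[
\Prob(w\in A,\ A\cap N(v)=\emptyset)\ge0.2/h-\alpha^2\ge0.1/h .
\]
These events are disjoint for different $w$. So if $v\in A_i\cap H$, then by \eqref{pay} at most $20\alpha h\eta g_i\le140\eta g_i$ elements $w\in D_i$ form a pair $(v,w)$ of this type. The total contribution is at most $140\eta G$.

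\emph{Type 3: $w$ is not small and $M_{wv}>0.7/h$.} By \eqref{mutual}, $M_{vw}<0.5/h<M_{wv}$, and $(w,v)$ has type 1 or 2. So these pairs contribute at most as much as the first two types together.

Altogether $\sum_vd(v)\le280\eta G+2\eta\sigma\le G/4+\sigma/20$. By \eqref{class}, every $v\in H$ satisfies $1-hp_v>g(v)/2-d(v)$. For small $v$, averaging \eqref{class} with $1-hp_v\ge1/10$ adds $1/20$ to the right side. Summing over $H$, we obtain
\[
h\rho>\frac G2-\sum_vd(v)+\frac{\sigma}{20}\ge\frac G4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
If $\delta$ is smaller than a suitable absolute constant, then every $1$-system with all $|A_i|\le a$ satisfies $\sum_i\alpha^{|A_i|}\beta^{|B_i|}\le1$.
\end{lemma}

\begin{proof}
We derive a contradiction for the critical system fixed above. Lemmas \ref{size} and \ref{defect} give $\rho>0$ and $\alpha G<28\rho$. For $u\notin H$ let $q'_u$ be the total probability of the indices $i\notin R$ with $u\in B_i^0$. Then
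\[
\sum_{u\notin H}q'_u\le G,\qquad q'_u\ge q_u-\alpha-\mu(\{j\in R:u\in B_j\}).
\]

Now use the threshold $\tau=\eta/250$. By Lemma \ref{rough}, a heavy element $u\notin H$ has $q'_u\ge\tau-\alpha-\rho\ge\tau/2$. So there are at most $2G/\tau$ such elements, and Lemma \ref{local}(b) gives
\[
\mu(R_1)\le\frac{\alpha^2}{2}\Big(\frac{2G}{\tau}\Big)^2\le\frac{1568\rho^2}{\tau^2}.
\]

Let $i\in R_2$. Each $B_j$ meets $A_i$ at most once, so by \eqref{light} the values $q_u'$ of the light elements of $A_i$ add up to at least $\eta-\delta-\rho\ge\eta/2$. Hence
\[
\frac\eta2\,\mu(R_2)\le\sum_{u\text{ light}}p_uq_u'\le2\alpha\tau G\le56\tau\rho ,
\]
so $\mu(R_2)\le\rho/2$. Together these give $0<\rho\le3136\rho^2/\tau^2$, that is, $\rho\ge\tau^2/3136$. This is an absolute positive constant, which contradicts Lemma \ref{rough} when $\delta$ is small.
\end{proof}

We can now state the exact value.

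\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $b\ge Ca^2$ and $b=ka+r$ with $0\le r<a$, then
\[
m_1(a,b)=(k+1)^{a-r}(k+2)^r .
\]
\end{theorem}

\begin{proof}
The standard example gives $m_1(1,s)=s+1$. Using \eqref{prod} with $a-r$ factors $m_1(1,k)$ and $r$ factors $m_1(1,k+1)$ proves the lower bound.

For the upper bound note that $\delta\le6a/(k+2)\le6a^2/b\le6/C$. So Lemma \ref{weight} applies when $C$ is large. Each pair has weight at least $\alpha^a\beta^b$, and therefore
\[
m_1(a,b)\le\alpha^{-a}\beta^{-b}=(k+1)^a\beta^{-r}=(k+1)^{a-r}(k+2)^r .\qedhere
\]
\end{proof}

\begin{remark}
For fixed $a$ this gives $m_1(a,b)\big/\binom{a+b}{a}\to a!/a^a$ as $b\to\infty$. Some lower bound on $b$ is necessary: the formula would give $m_1(n,n)=2^n$, while $m_1(n,n)\ge5^{n/2}$ for even $n$. We do not know whether $b\ge Ca$ suffices. For large $b$, Theorem \ref{main} extends the following result to every $a$.
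\end{remark}

\begin{theorem}[F\"uredi, Gy\'arf\'as, Kir\'aly \cite{FGK}]
If $b\ge4$, then
\[
m_1(2,b)=\big(\lfloor b/2\rfloor+1\big)\big(\lceil b/2\rceil+1\big).
\]
\end{theorem}

\end{document}
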